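# A short proof of Soares' theorems on varieties invariant by one-dimensional foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soares counted the singularities of a one-dimensional foliation of $\mathbb P^n$ on a smooth invariant variety and showed that there is at least one. For complete intersections of odd dimension, he deduced a lower bound for the degree of the foliation. We give short, complete proofs of all these statements. The degree bound comes from the fact that a nonzero polynomial $m$-form has weight at least $m$. The argument needs neither parity nor nondegeneracy, and it gives the optimal bound.

## 1. Statements

We work over $\mathbb C$, with $n\ge2$. A one-dimensional foliation of degree $d$ on $\mathbb P^n$ is given by a nonzero section of $T_{\mathbb P^n}(d-1)$. By the Euler sequence, it is induced by a vector field $X=\sum X_i\,\partial/\partial z_i$ on $\mathbb C^{n+1}$ whose coefficients are homogeneous polynomials of degree $d$. Let $R=\sum z_i\,\partial/\partial z_i$ be the radial field.

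Throughout, $V\subset\mathbb P^n$ is a smooth irreducible projective variety of dimension $m=n-k\ge1$, invariant by the foliation. Thus the foliation restricts to a section $s$ of $T_V(d-1)$, whose zeros are the singularities lying on $V$. The foliation is *nondegenerate along $V$* if $s$ is transverse to the zero section.

Let $\pi:U\to V$ be the cone over $V$ with its vertex removed. Both $X$ and $R$ are tangent to $U$, and $s$ vanishes at $\pi(z)$ exactly when they are linearly dependent at $z$.

Let $V_j$ be a general $j$-dimensional linear section of $V$, with $V_{-1}=\emptyset$. The $i$-th class $\varrho_i$ of $V$ is the degree of the polar locus
$$P_i=\{x\in V:\dim(\mathbb T_xV\cap L)\ge i-1\},$$
where $\mathbb T_xV$ is the projective tangent space and $L$ is a general linear space of dimension $k+i-2$.

We call $V$ a *complete intersection of type $(d_1,\dots,d_k)$* if it is cut out by homogeneous polynomials $F_1,\dots,F_k$ of these degrees, with differentials independent at every point of $U$. In that case we put
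$$W_i=\sum_{i_1+\dots+i_k=i}(d_1-1)^{i_1}\cdots(d_k-1)^{i_k},\qquad \sigma=W_1=\sum_{j=1}^k(d_j-1).$$

**Theorem 1.**

(a) *The section $s$ has a zero.*

(b) *If the foliation is nondegenerate along $V$, the number of zeros of $s$ is*
$$\mathcal N=\sum_{j=0}^m\big[\chi(V_j)-\chi(V_{j-1})\big]d^{m-j}=\sum_{j=0}^m\Big[\sum_{i=0}^j(-1)^i\varrho_i\Big]d^{m-j}.$$

(c) *If $V$ is a complete intersection, then $\varrho_i=d_1\cdots d_k\,W_i$.*

**Theorem 2.** *Suppose that $V$ is a complete intersection, not a linear space, and that $s\not\equiv0$. Then*
$$d\ \ge\ \sigma\ \ge\ \frac{\varrho_m}{\varrho_{m-1}}.$$

Theorem 1 contains Theorem I of Soares [S2] and its Corollary. His Theorem II is the inequality $d\ge\varrho_m/\varrho_{m-1}$, under the further assumptions that $m$ is odd, $d\ge2$, and the foliation is nondegenerate along $V$.

## 2. Earlier work and what is new

**Soares' proof.** In [S2], the formulas for $\mathcal N$ and $\varrho_i$ are obtained from Chern classes through binomial identities, Lefschetz pencils, the Piene–Severi comparison theorem and a lemma of Todd. Positivity of $\mathcal N$ uses a vanishing theorem for the normal bundle of an invariant variety, ampleness and the hard Lefschetz theorem. The degree bound is then extracted from $\mathcal N>0$ by four lemmas on symmetric functions.

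**Other results.** The bound $d\ge\sigma$ is due to Soares for hypersurfaces [S1] and for curves [S2]. Esteves [E] gave a short proof for hypersurfaces, following an argument of Zariski. Olivares and Posada-Buriticá [OP] recently treated surfaces, by computing $h^0(T_V(d-1))$ from Bott's formulas and Koszul resolutions. In arbitrary dimension, Corrêa and Jardim [CJ, §5] obtained $d\ge\sigma-m$.

The bound $d\ge\sigma$ can also be deduced from the determination of all derivations of a quasihomogeneous isolated complete intersection singularity, due to Kersken [K] and Aleksandrov [A]; see [GS, Theorem 3.2]. For $m\ge2$ it also follows from Flenner's results on $H^q(V,\Omega^p_V(t))$ [Fl, Satz 8.11]. So I do not claim the inequality as new. None of these results is used below.

**What is new** is the proof, which makes three simplifications.

1. *The degree bound is a weight count.* We contract the volume form of $U$ with both $X$ and $R$. The resulting $(m-1)$-form is polynomial, by a short induction, and its weight gives the bound. This replaces Soares' four lemmas. It also avoids the Kersken–Aleksandrov theorem, which amounts to describing the $m$-forms on $U$, and these need not be polynomial. Working on the cone removes the need for Bott's formulas and for keeping track of twists.
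2. *Positivity is one application of Stokes' theorem*, using an explicit $1$-form.
3. *Both formulas for $\mathcal N$ are read off from the single bundle $T_V(-1)$*, with no combinatorial identities.

The ingredients have classical sources. Section 3 uses Bott's vanishing argument [B], applied to $\mathcal O(1)$ instead of the normal bundle. The lemma in Section 5 is a special case of results of Vetter [V] and Greuel [G]. Both arguments are given in full. Beyond calculus of forms, we quote only the basic properties of Chern classes [Fu, §§3.2, 14.1, 14.4] and the cohomology of line bundles on $\mathbb P^n$ [H, III.5.1].

## 3. Proof of Theorem 1(a)

Suppose that $X$ and $R$ are independent everywhere on $U$. Use the standard Hermitian product on $\mathbb C^{n+1}$, linear in the first variable. For $z\in U$, let $y(z)\neq0$ be the orthogonal projection of $z$ to $X(z)^\perp$. Define a smooth $(1,0)$-form on $U$ by
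$$\theta_z(v)=\frac{\langle v,y(z)\rangle}{|y(z)|^2}.$$
Then $\theta(R)=1$ and $\theta(X)=0$. Also $\theta$ is $\mathbb C^*$-invariant, because $y(\lambda z)=\lambda y(z)$.

The form $\partial\log|z|^2$ is likewise invariant and takes the value $1$ on $R$. Hence $\theta-\partial\log|z|^2=\pi^*\beta$ for a smooth $(1,0)$-form $\beta$ on $V$. Therefore
$$\bar\partial\theta=\pi^*\gamma,\qquad\gamma=\kappa+\bar\partial\beta,$$
where $\kappa$ is a nonzero constant multiple of the Fubini–Study form.

Since $X$ is holomorphic, $\iota_X\bar\partial\theta=-\bar\partial(\theta(X))=0$. So at each point $\pi(z)$ the top-degree form $\gamma^m$ is annihilated by the nonzero vector $\pi_*X(z)$. Thus $\gamma^m=0$.

On the other hand, expanding $(\kappa+\bar\partial\beta)^m$ gives $\gamma^m=\kappa^m+\bar\partial\psi$ with $\psi$ of type $(m,m-1)$. For this type $\bar\partial\psi=\mathrm d\psi$. Stokes' theorem now gives $\int_V\kappa^m=0$, which is absurd because $V$ has positive volume. ∎

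## 4. Proof of Theorem 1(b) and (c)

Put
$$h=c_1(\mathcal O_V(1)),\qquad E=T_V(-1),\qquad e_j=\int_Vc_j(E)\,h^{m-j}.$$
A bundle $G$ of rank $r$ satisfies $c_r(G(t))=\sum_ic_i(G)(th)^{r-i}$. Since $s$ is a transverse section of $E(d)$,
$$\mathcal N=\int_Vc_m(E(d))=\sum_{j=0}^me_j\,d^{m-j}.$$
We compute $e_j$ in two ways.

First, the normal bundle of $V_j$ in $V$ is $\mathcal O(1)^{m-j}$, which becomes trivial after twisting by $\mathcal O(-1)$. Hence $c(T_{V_j}(-1))=c(E)|_{V_j}$, and
$$\chi(V_j)=\int_{V_j}c_j(T_{V_j})=\sum_{i=0}^j\int_{V_j}c_i(E)\,h^{j-i}=e_0+\dots+e_j.$$
So $e_j=\chi(V_j)-\chi(V_{j-1})$.

Second, let $\widehat T\subset\mathcal O_V^{n+1}$ be the rank $m+1$ bundle with fibre $T_zU$ at $\pi(z)$. The polar locus $P_i$ is where the $m-i+2$ general linear forms defining $L$ become dependent as sections of $\widehat T^*$. Linear forms generate $\widehat T^*$, so this locus represents $c_i(\widehat T^*)$. Thus $\varrho_i=\int_Vc_i(\widehat T^*)h^{m-i}$. The Euler sequence
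$$0\to\mathcal O_V(-1)\to\widehat T\to E\to0$$
gives $c(E)=c(\widehat T)(1+h+h^2+\cdots)$. So $e_j=\sum_{i\le j}(-1)^i\varrho_i$, which proves (b).

For a complete intersection, $\widehat T$ is the kernel of the surjection $\mathcal O_V^{n+1}\to\bigoplus_j\mathcal O_V(d_j-1)$ given by the Jacobian matrix. Hence
$$c(\widehat T^*)=\prod_j\big(1-(d_j-1)h\big)^{-1}=\sum_iW_i\,h^i.$$
Since $\int_Vh^m=d_1\cdots d_k$, this proves (c). ∎

## 5. Proof of Theorem 2

In this section $V$ is a complete intersection, and all sheaves and forms are algebraic.

**Lemma.** *For $0\le p<m$, every regular $p$-form on $U$ is the restriction of a polynomial $p$-form on $\mathbb C^{n+1}$.*

*Proof.* Call a sheaf *$r$-acyclic* if its cohomology $H^q$ vanishes for $0<q<r$. The long exact cohomology sequence gives the following rule for $r\ge1$.

> $(*)$ If $0\to A\to B\to C\to0$ is exact, $A$ is $(r+1)$-acyclic and $B$ is $r$-acyclic, then $C$ is $r$-acyclic and every global section of $C$ lifts to $B$.

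We divide out the $F_j$ one at a time, and then the $\mathrm dF_j$ one at a time.

On $Y=\mathbb C^{n+1}\setminus\{0\}$ we have $H^q(Y,\mathcal O_Y)=\bigoplus_tH^q(\mathbb P^n,\mathcal O(t))$. So $\mathcal O_Y$ is $n$-acyclic and its global sections are the polynomials. Put $\mathcal O_j=\mathcal O_Y/(F_1,\dots,F_j)$. The $F_j$ form a regular sequence, so we may apply $(*)$ successively to
$$0\to\mathcal O_{j-1}\xrightarrow{\ F_j\ }\mathcal O_{j-1}\to\mathcal O_j\to0,\qquad r=n-j.$$
It follows that $\mathcal O_U=\mathcal O_k$ is $m$-acyclic and that its global sections are restrictions of polynomials.

Next put $Q_j=(\Omega^1_Y|_U)/\langle\mathrm dF_1,\dots,\mathrm dF_j\rangle$. These are vector bundles on $U$, with $Q_0$ trivial and $Q_k=\Omega^1_U$. We claim that, for $p<m$, the bundle $\Lambda^pQ_j$ is $(m-p)$-acyclic and its global sections come from polynomial $p$-forms.

If $p=0$ or $j=0$, the bundle is trivial, and the claim follows from what we proved for $\mathcal O_U$. Otherwise, $Q_j$ is the quotient of $Q_{j-1}$ by the nowhere vanishing section $\mathrm dF_j$, so there is an exact sequence
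$$0\to\Lambda^{p-1}Q_j\xrightarrow{\ \mathrm dF_j\wedge\ }\Lambda^pQ_{j-1}\to\Lambda^pQ_j\to0.$$
The claim follows by induction on $p+j$, using $(*)$ with $r=m-p$. The case $j=k$ is the lemma. ∎

Say that a form has *weight* $w$ if pulling it back by $z\mapsto\lambda z$ multiplies it by $\lambda^w$. Each $z_i$ and each $\mathrm dz_i$ has weight $1$. So a nonzero polynomial $p$-form of weight $w$ has $w\ge p$.

*Proof of Theorem 2.* Let $\mu$ be the nowhere vanishing regular $(m+1)$-form on $U$ determined by
$$\mathrm dF_1\wedge\dots\wedge\mathrm dF_k\wedge\mu=\mathrm dz_0\wedge\dots\wedge\mathrm dz_n.$$
Its weight is $n+1-\sum d_j=m+1-\sigma$. Contraction with $X$ adds $d-1$ to the weight, and contraction with $R$ preserves it. So the $(m-1)$-form
$$\omega=\iota_R\,\iota_X\,\mu\qquad\text{has weight}\qquad w=m+d-\sigma.$$
It vanishes exactly where $X$ and $R$ are dependent, that is, over the zeros of $s$. In particular $\omega\not\equiv0$. Since $\iota_R\omega=0$, Cartan's formula gives
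$$\iota_R\,\mathrm d\omega=\mathcal L_R\,\omega=w\,\omega.\tag{1}$$
By the lemma, $\omega$ is the restriction of a polynomial form $\eta$. Discarding the components of other weights, we may assume that $\eta$ has weight $w$.

Suppose that $d<\sigma$. Then $\mathrm d\eta$ is a polynomial $m$-form of weight $w<m$, so $\mathrm d\eta=0$. By (1), $w=0$. But a nonzero polynomial form of weight $0$ is a nonzero constant function. Hence $s$ has no zero, contradicting Theorem 1(a). This proves $d\ge\sigma$.

Finally, every monomial of $W_m$ occurs in the product $W_1W_{m-1}$, so $W_m\le\sigma W_{m-1}$. Since $V$ is not linear, $W_{m-1}>0$. Theorem 1(c) now gives $\varrho_m/\varrho_{m-1}=W_m/W_{m-1}\le\sigma$. ∎

## 6. Two remarks

**The bound $d\ge\sigma$ is attained for every smooth nonlinear complete intersection.** For each set $I$ of $k+1$ indices, define a vector field $X_I$ by
$$X_I(g)=\det\frac{\partial(g,F_1,\dots,F_k)}{\partial(z_i)_{i\in I}}.$$
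These fields have degree $\sigma$ and annihilate every $F_j$. By Cramer's rule they span $T_zU$ at each $z\in U$, so they generate $T_V(\sigma-1)$. By Sard's theorem, a general linear combination defines a foliation that is nondegenerate along $V$. Its singular set in $\mathbb P^n$ contains no hypersurface, since dividing by the equation of one would contradict Theorem 2.

For example, for a smooth intersection of three quadrics in $\mathbb P^6$ the least possible degree is $3$, whereas $\varrho_3/\varrho_2=5/3$.

**A rounding step is avoided.** The proof of Theorem II in the arXiv text of [S2] ends by passing from $d>\alpha-1$ to $d\ge\alpha$, where $\alpha=\varrho_m/\varrho_{m-1}$. This step needs a further argument when $\alpha$ is not an integer. For a threefold of type $(2,3)$ in $\mathbb P^5$, for instance, $\alpha=15/7$, and $d>\alpha-1$ does not exclude $d=2$. Theorem 2 confirms Soares' inequality in all cases.
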